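\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}

\title{\bfseries Global Asymptotic Stability in $H^1$ for One-Dimensional Planar Compressible Magnetohydrodynamic Equations without Resistivity or without Shear Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cauchy problem for the planar compressible magnetohydrodynamic system is studied for arbitrarily large $H^1$ perturbations of a constant state with any transverse magnetic field. The longitudinal viscosity is a positive constant and the heat conductivity is a nonnegative power of the temperature. Either the magnetic diffusivity or the shear viscosity may vanish. The strong solution is shown to be bounded uniformly in time and to converge to equilibrium in the full $H^1$ norm. Alfv\'en waves show that the two coefficients cannot in general both be dropped. The non-resistive limit and the vanishing shear viscosity limit are justified uniformly for all positive times. The decay of the $L^2$ norm requires no integrability or low-frequency condition on the data. It follows from a theorem on general systems of conservation laws, which covers every strictly hyperbolic flux as well as the multiple wave speeds of magnetohydrodynamics.
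\end{abstract}

\section{Introduction}

Planar motions of a compressible, electrically conducting ideal gas are governed, in the Lagrangian mass coordinate $x\in\R$, by the magnetohydrodynamic (MHD) system
\begin{align}
v_t&=u_x,\label{mass}\\
u_t+\Bigl(P+\frac12|b|^2\Bigr)_x&=\Bigl(\frac{\mu u_x}{v}\Bigr)_x,\label{mom}\\
w_t-b_x&=\Bigl(\frac{\lambda w_x}{v}\Bigr)_x,\label{trans}\\
(vb)_t-w_x&=\Bigl(\frac{\nu b_x}{v}\Bigr)_x,\label{ind}\\
c_v\theta_t+Pu_x&=\Bigl(\frac{\widetilde\kappa\theta^\beta\theta_x}{v}\Bigr)_x
+\frac{\mu u_x^2+\lambda|w_x|^2+\nu|b_x|^2}{v}.\label{temp}
\end{align}
The unknowns are the specific volume $v$, the longitudinal velocity $u$, the temperature $\theta$, and the transverse components $w,b\in\R^2$ of the velocity and the magnetic field. The longitudinal field is normalized to one, and $P=R\theta/v$. The constants $R,c_v,\mu,\widetilde\kappa$ are positive and $\beta\ge0$. The shear viscosity $\lambda$ and the magnetic diffusivity $\nu$ are constants subject only to
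\begin{equation}\label{KS}
\lambda\ge0,\qquad \nu\ge0,\qquad \lambda+\nu>0.
\end{equation}
We fix any $\bar b\in\R^2$, write $U=(v-1,u,\theta-1,w,b-\bar b)$, and prescribe
\begin{equation}\label{init}
U(\cdot,0)=U_0\in H^1(\R),\qquad \inf v_0>0,\qquad \inf\theta_0>0.
\end{equation}

For small data, global solutions were constructed by Kawashima--Okada \cite{KO}. Kawashima \cite{Ka} and Liu--Zeng \cite{LZ} obtained decay in $L^2$ for general hyperbolic--parabolic systems when the data are small and also integrable. For the Navier--Stokes system with large data, global existence goes back to Kazhikhov--Shelukhin \cite{KSh}. On unbounded domains, Jiang \cite{Ji} bounded the specific volume uniformly in time, and Li--Liang \cite{LiLiang} proved convergence to equilibrium.

For MHD with $\lambda,\nu>0$, Huang--Shi--Sun \cite{HSS} proved exponential stability of large solutions on a bounded interval. The work closest to ours is that of Li--Liu \cite{LL}. For $\lambda,\nu>0$ and $\bar b=0$, on the line and the half-line, they obtained time-independent bounds and showed that $\|U\|_{L^p}+\|U_x\|_{L^2}\to0$ for $2<p\le\infty$. They also allow $\mu$ to depend on $v$, or weakly on $\theta$. Li--Wang \cite{LW} extended this result to a weakly degenerate $\mu(v)$.

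Less is known when a transverse coefficient vanishes. For $\nu=0$, large solutions were constructed by Y.~Li \cite{YLi} and, without heat conduction, by Li--Li \cite{LiLi}. For an isentropic model on an interval in which $w$ is absent, Jiang--Zhang \cite{JZ} justified the non-resistive limit, and Li--Sun \cite{LS} determined the large-time behavior. In that model $vb$ is independent of time when $\nu=0$. The limit $\lambda\to0$ was studied on finite time intervals in \cite{FJN,QYYZ,YZ}.

We call $U$ a strong solution on $[0,T]$ if $v$ and $\theta$ have positive lower bounds and
\begin{equation}\label{class}
U\in C([0,T];H^1),\qquad U_t,\ u_{xx},\ \theta_{xx},\ \lambda w_{xx},\ \nu b_{xx}\in L^2(\R\times(0,T)).
\end{equation}
The following local result is proved in Appendix~\ref{app}.

\begin{lemma}\label{l:local}
Assume \eqref{KS} and \eqref{init}, and let $d>0$ satisfy $d\le\lambda+\nu\le1/d$. There is a unique strong solution on an interval $[0,T_0]$ with $0<T_0\le1$. The time $T_0$ and the bounds for the norms in \eqref{class} depend on $(\lambda,\nu)$ only through $d$, and on the data only through the bounds in \eqref{init}. Every strong solution on $[0,T]$ satisfies
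\begin{equation}\label{reg}
u_t,w_t,b_t\in L^\infty(s,T;L^2)\cap L^2(s,T;H^1),\qquad 0<s<T.
\end{equation}
\end{lemma}

The works above leave two questions open. The first is how much transverse dissipation large solutions need in order to return to equilibrium. The second is whether they return to it in the space in which the data are given: the exponent $p=2$ is missing from the large-data results, so part of the energy might never be dissipated. The main theorem answers both.

\begin{theorem}\label{t:main}
Assume \eqref{KS} and \eqref{init}. Then \eqref{mass}--\eqref{temp} has a unique global strong solution. There are positive constants $c,C$, depending on the coefficients and the data but not on time, such that
\begin{gather}
c\le v(x,t),\,\theta(x,t)\le C,\qquad x\in\R,\quad t\ge0,\label{main1}\\
\sup_{t\ge0}\|U(t)\|_{H^1}^2+\int_0^\infty\|(U_x,U_t,u_{xx},\theta_{xx},\lambda w_{xx},\nu b_{xx})\|_{L^2}^2\dd t\le C.\label{main2}
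\end{gather}
Moreover,
\begin{equation}\label{main3}
\|U(t)\|_{H^1(\R)}\longrightarrow0\qquad(t\to\infty).
\end{equation}
\end{theorem}

The decay of the energy lets us pass to the singular limits $\nu\to0$ and $\lambda\to0$ on the whole time axis.

\begin{theorem}\label{t:limit}
Fix data satisfying \eqref{init}, and denote the solution in Theorem~\ref{t:main} by $U^{\lambda,\nu}$. For every pair $(\lambda,\nu)$ satisfying \eqref{KS},
\[
\sup_{t\ge0}\|U^{\lambda',\nu'}(t)-U^{\lambda,\nu}(t)\|_{L^2\cap L^\infty}\longrightarrow0
\qquad\text{as }(\lambda',\nu')\to(\lambda,\nu),\quad\lambda',\nu'\ge0.
\]
\end{theorem}

The $L^2$ part of \eqref{main3} comes from a general principle. Let $\mathcal F:\mathcal O\to\R^N$ be smooth on an open set $\mathcal O\subset\R^N$ containing $0$. Suppose that $D\mathcal F(0)$ is diagonalizable over $\R$, with distinct eigenvalues $c_1<c_2<\cdots$, eigenspaces $E_i$, and eigenprojections $\mathsf P_i$. The self-interaction of the $i$th family is
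\[
\mathcal Q_i(n)=\tfrac12\mathsf P_iD^2\mathcal F(0)(n,n),\qquad n\in E_i.
\]
We require that each system $n_t+\mathcal Q_i(n)_x=0$ has an entropy of subquadratic growth:
\begin{itemize}
\item[(E)] For each $i$ there is $G\in C^2(E_i)$ with bounded Hessian such that $DG\,D\mathcal Q_i$ is a gradient, $G(0)=0$, $DG(0)=0$, $D^2G(0)>0$, and $G(n)=o(|n|^2)$ as $|n|\to\infty$.
\end{itemize}
If $\dim E_i=1$ or $\mathcal Q_i=0$, one can take $G=\sqrt{1+|n|^2}-1$. In particular, (E) holds for every flux that is strictly hyperbolic at $0$.

\begin{theorem}\label{t:gen}
Assume \textup{(E)}. Let $n$ take values in a compact subset of $\mathcal O$ and satisfy
\begin{gather*}
n_t+\mathcal F(n)_x=S_x\quad\text{in }\R\times(0,\infty),\\
n\in L^\infty(0,\infty;L^2),\qquad n_x,\,S\in L^2(\R\times(0,\infty)).
\end{gather*}
Then $\|n(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
For $\bar b\ne0$, the condition $\lambda+\nu>0$ is necessary as well as sufficient. Let $\lambda=\nu=0$ and $\varphi\in C_c^\infty(\R)$, and let $b(x,t)$ be the vector $\bar b$ rotated through the angle $\varphi(x-t)$. With $v=\theta=1$, $u=0$ and $w=\bar b-b$, this is an exact solution, the classical Alfv\'en wave. It can be arbitrarily small and does not decay. We do not decide the large-time behavior when $\lambda=\nu=0$ and $\bar b=0$.
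\end{remark}

\begin{remark}
Theorem~\ref{t:gen} assumes no smallness and no structure of the viscous flux $S$. With Lemma~\ref{l:E}, it therefore adds the exponent $p=2$ to the results of \cite{LiLiang,LL,LW} on the Cauchy problem, including those with variable $\mu$. We know of no earlier proof of $L^2$ decay for such systems with data that are merely in $H^1$, even small ones.
\end{remark}

\begin{remark}
Extend $u,w$ as odd functions and $v,\theta,b$ as even functions. Then Theorems~\ref{t:main} and~\ref{t:limit} also hold on the half-line with $u=w=0$, $\theta_x=0$ and $\nu b_x=0$ at $x=0$.
\end{remark}

We now describe the proof. The first difficulty is the upper bound for $v$, which the magnetic pressure tends to increase. Two devices are taken from \cite{LL}: a normalized form of the Kazhikhov representation, and the fact that the times with large entropy dissipation form a set of finite measure. We normalize over long intervals, so that the averaged pressure is usually close to its far-field value. This is what permits $\bar b\ne0$.

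When $\nu>0$, we also use the auxiliary elliptic equation of \cite{LL}. There its source is the whole relative energy, and the flux $w\cdot b$ is absorbed by the shear viscosity. We use the source $(\theta-2)_+$ instead. The viscous heating then appears as an error term, but its coefficient is small once $v$ is uniformly integrable, which we prove beforehand. When $\nu=0$, the entropy gives no control of $b_x$. We show that the transverse effective flux, a quantity used by Li--Li \cite{LiLi}, is small on average, and then bound $v$ and $|vb|$ together along particle paths.

The second difficulty is that $w_x$ or $b_x$ may have no parabolic smoothing. In the spirit of Hoff \cite{Ho}, we estimate time derivatives first. Proposition~\ref{p:linear} gives an inequality that is linear in the higher-order energy and involves neither $v_x$ nor an upper bound for $v$. Interpolation turns it into a recursion $x_k\le Cx_{k-1}^{1/2}$, which yields bounds independent of time.

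The third difficulty is that the quadratic part of the flux could move energy to longer and longer waves without dissipating it. To exclude this, we use the rescaled entropies $G_\varepsilon(n)=\varepsilon^2G(n/\varepsilon)$. An interaction functional of the type used by Glimm \cite{Gl} and Bony \cite{Bo} shows that their integrals are almost conserved at late times, uniformly in $\varepsilon$. At a fixed time these integrals tend to zero with $\varepsilon$. For fixed $\varepsilon$, however, they capture all the energy that remains as $t\to\infty$. Hence none remains. If $\bar b=0$ and the sound speed equals the Alfv\'en speed, three wave speeds coincide, and we construct the required entropy explicitly in \eqref{Gumb}.

Section~\ref{s:basic} collects the basic estimates. Section~\ref{s:v} contains the bounds for $v$ and the lower bound for $\theta$, and Section~\ref{s:high} the estimates for derivatives. The three theorems are proved in Section~\ref{s:final}.

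\section{Basic estimates}\label{s:basic}

Let $[0,T_*)$ be the maximal interval of existence. A common rescaling of $x$ and $t$ makes $\mu=1$. The constants $R,c_v,\widetilde\kappa$ enter the estimates only as fixed positive factors, so we set them equal to one except in Lemma~\ref{l:E}. We write $\|\cdot\|$ and $\|\cdot\|_p$ for the norms of $L^2(\R)$ and $L^p(\R)$, and $\int$ for $\int_\R\dd x$.

A constant is called \emph{uniform} if it depends only on $\beta,\bar b,d$ and the bounds in \eqref{init}. Constants are uniform in Sections~\ref{s:basic}, \ref{s:aux} and~\ref{s:time}, apart from any dependence shown by a subscript. Elsewhere they may depend on $\lambda,\nu$ and the data, unless stated otherwise.

Put
\begin{gather*}
B=b-\bar b,\quad g=\frac{u_x}v,\quad r=\frac{w_x}v,\quad j=\frac{b_x}v,\quad q=\frac{\theta^\beta\theta_x}v,\quad \bar\Pi=1+\frac12|\bar b|^2,\\
\sigma=g-P-\frac12|b|^2,\quad\widetilde\sigma=\sigma+\bar\Pi,\quad\tau=B+\lambda r,\quad\zeta=w+\nu j,\\
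Q=v(g^2+\lambda|r|^2+\nu|j|^2),\qquad m(t)=\int Q.
\end{gather*}
The system becomes
\begin{equation}\label{sys}
v_t=vg,\quad u_t=\sigma_x,\quad w_t=\tau_x,\quad v(b_t+gb)=\zeta_x,\quad\theta_t=q_x+Q-\theta g.
\end{equation}
With $\Phi(z)=z-\log z-1$, define
\[
\eta=\frac{u^2+|w|^2+v|B|^2}2+\Phi(v)+\Phi(\theta),\qquad
D(t)=\int\Bigl(\frac Q\theta+\frac{\theta^{\beta-2}\theta_x^2}{v}\Bigr).
\]

\begin{lemma}\label{l:ent}
For $0\le t<T_*$ and $x\in\R$,
\begin{gather}
\int\eta(t)+\int_0^tD=\int\eta(0)=:E_0,\label{ent}\\
c\le\int_x^{x+1}v\dd y\le C,\qquad c\le\int_x^{x+1}\theta\dd y\le C.\label{cell}
\end{gather}
\end{lemma}

\begin{proof}
Multiply the equations in \eqref{sys} by $1-1/v$, $u$, $w$, $B$ and $1-1/\theta$, add, and integrate. Since
\[
B\cdot(vb)_t=\tfrac12(v|B|^2)_t+\tfrac12u_x(|b|^2-|\bar b|^2),
\]
the magnetic pressure terms form an $x$-derivative, and \eqref{ent} follows. Jensen's inequality then gives \eqref{cell}.
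\end{proof}

\begin{lemma}\label{l:good}
For each $\varepsilon\in(0,\frac12]$ there is $\delta\in(0,1]$ such that $D(t)\le\delta$ implies
\[
\|\theta-1\|_\infty\le\varepsilon,\qquad\|u\|_\infty\le\varepsilon,\qquad m\le2D.
\]
\end{lemma}

\begin{proof}
An interval of integer length $L$ contains a point where $\eta\le E_0/L$. By \eqref{cell}, the oscillation of $\int_1^\theta z^{\beta/2-1}\dd z$ over this interval is at most $C\sqrt{LD}$. Choosing $L$ large and then $\delta$ small gives the bound for $\theta$, and hence $m\le2D$. The oscillation of $u$ over the interval is at most $C\sqrt{Lm}$, which gives the remaining bound.
\end{proof}

We write $\cB=\{t<T_*:D(t)>\delta\}$, so that $|\cB|\le E_0/\delta$. The number $\delta$ is always so small that Lemma~\ref{l:good} holds with $\varepsilon=\frac12$. We shall often use
\begin{equation}\label{GN}
\|f\|_\infty^2\le2\|f\|\,\|f_x\|,\qquad\|f\|_\infty^2\le2\|\sqrt vf\|\,\|f_x/\sqrt v\|,\qquad f\in H^1.
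\end{equation}
In particular,
\begin{equation}\label{Binf}
\nu\|B\|_\infty^4\le Cm.
\end{equation}

\section{Uniform bounds for the specific volume and positivity of the temperature}\label{s:v}

\subsection{Auxiliary estimates}\label{s:aux}

For an integer $L\ge1$, define
\begin{gather*}
\langle f\rangle(x,t)=\frac1L\int_x^{x+L}f(y,t)\exp\Bigl\{-\int_x^yu(z,t)\dd z\Bigr\}\dd y,\\
V=\frac v{\langle v\rangle},\qquad\Pi=\frac{\langle\theta+\frac12v|b|^2\rangle}{\langle v\rangle}.
\end{gather*}

\begin{lemma}\label{l:V}
We have $C_L^{-1}\le\langle v\rangle\le C_L$, $0\le\Pi\le C_L$, and
\begin{equation}\label{Veq}
V_t=\frac\theta{\langle v\rangle}+\Bigl(\frac12|b|^2-\Pi\Bigr)V.
\end{equation}
Given $\varepsilon>0$, one can choose $L$ so that, for all sufficiently small $\delta$,
\begin{equation}\label{close}
|\langle v\rangle-1|+|\Pi-\bar\Pi|\le\varepsilon\qquad\text{for }t\notin\cB.
\end{equation}
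\end{lemma}

\begin{proof}
The exponent in $\langle\cdot\rangle$ is bounded by $\sqrt{2LE_0}$, so the bounds follow from Lemma~\ref{l:ent}. Since $v_t=\sigma v+\theta+\frac12v|b|^2$ and $\partial_t\int_x^yu\dd z=\sigma(y)-\sigma(x)$, we have $\langle v\rangle_t=(\sigma+\Pi)\langle v\rangle$. This gives \eqref{Veq}. Next,
\[
|v-1|+\bigl|\theta+\tfrac12v|b|^2-\bar\Pi\bigr|\le C(\eta+\sqrt\eta),
\]
and the mean of the right-hand side over $[x,x+L]$ is at most $C/\sqrt L$. The weight in $\langle\cdot\rangle$ lies between $e^{-L\|u\|_\infty}$ and $e^{L\|u\|_\infty}$. Thus \eqref{close} follows from Lemma~\ref{l:good}.
\end{proof}

The lower bounds are obtained by the argument of \cite{LL}.

\begin{proposition}\label{p:low}
On $\R\times[0,T_*)$ we have $v\ge c$ and $\theta\ge c$. Moreover,
\begin{equation}\label{thetaD}
\|\theta\|_\infty\le C+CD\|v\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
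Take $L=1$. By \eqref{Veq}, $(\log V)_t\ge c\theta/V-C$. Hence $(\log V)_t\ge-C$ at all times, and there is $c_0>0$ such that $(\log V)_t\ge0$ whenever $V\le c_0$ and $t\notin\cB$. It follows that $V\ge\min\{V(x,0),c_0\}e^{-C|\cB|}$, so $v\ge c$.

The function $z=1/\theta$ satisfies
\[
z_t-\Bigl(\frac{\theta^\beta z_x}v\Bigr)_x\le gz-vg^2z^2\le\frac1{4v}\le C.
\]
By the weak maximum principle, $\|z(t)\|_\infty\le\|z(s)\|_\infty+C(t-s)$ for $s<t$. If $t\le|\cB|+1$, take $s=0$. Otherwise take $s\notin\cB$ with $t-s\le|\cB|+1$. This proves $\theta\ge c$.

Finally, by \eqref{cell} and $\theta\ge c$, the oscillation of $\sqrt\theta$ over a unit interval $I$ is at most $C\sqrt D\,(\int_Iv\theta\dd x)^{1/2}\le C\sqrt{D\|v\|_\infty}$. This gives \eqref{thetaD}.
\end{proof}

\begin{lemma}\label{l:heat}
Let $f=(\theta-2)_+$. For $0\le s<t<T_*$,
\begin{equation}\label{heat}
\int_s^tm\le C+C\int_s^t\|f\|^2.
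\end{equation}
Moreover, there is a uniform constant $l_0>0$ with the following property. If, for some $\varepsilon\in(0,1]$,
\begin{equation}\label{UI}
\sup_{x\in\R}\int_x^{x+\varepsilon}v\dd y\le l_0\qquad\text{throughout }[s,t],
\end{equation}
then $\int_s^tm\le C_\varepsilon(1+t-s)$.
\end{lemma}

\begin{proof}
As in \cite{LL}, let $\chi=(1-2/\theta)_+$, and let $H(\theta)$ be its primitive vanishing for $\theta\le2$. Then $0\le H\le C\Phi(\theta)$. Multiply the temperature equation by $\chi$ and use $1\le\chi+2/\theta$ to get
\[
m\le\ddt\int H+2D+\int fg\le\ddt\int H+2D+\frac m2+C\|f\|^2.
\]
This proves \eqref{heat}.

Now assume \eqref{UI}, put $\Lambda=1/(\varepsilon l_0)$, and let $\psi\in H^1(\R)$ be the solution of
\[
-\Bigl(\frac{\psi_x}v\Bigr)_x+\Lambda\psi=f.
\]
Testing with $\min\{\psi,0\}$, with $\psi$, and with cutoffs tending to one, we find
\[
\psi\ge0,\qquad\Lambda\|\psi\|\le\|f\|,\qquad\Lambda\int\psi=\int f\le C.
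\]
The function $F=-\psi_x/v$ satisfies $F_x=f-\Lambda\psi$, so $|F|\le C$. Every interval of length $\varepsilon$ contains a point where $\psi\le C/(\Lambda\varepsilon)$. Since $|\psi_x|\le Cv$, condition \eqref{UI} gives
\begin{equation}\label{psismall}
\|\psi\|_\infty\le Cl_0.
\end{equation}

We have $f\in H^1(s,t;L^2)$ and $1/v\in H^1(s,t;L^\infty)$, and hence $\psi\in H^1(s,t;H^1)$. Differentiating the elliptic equation in time shows that the bounded function $\mathcal H=\frac12\int f\psi$ satisfies
\[
\mathcal H'=\int f_t\psi+\frac12\int u_xF^2.
\]
Put $\mathcal K=\int_2^{2+f}z^\beta\dd z\ge f$. By convexity of the positive part,
\[
f_t\le(\mathcal K_x/v)_x+\mathbf 1_{\{\theta>2\}}(Q-\theta g).
\]
When tested with $\psi$, the first term on the right gives $\int F\mathcal K_x=-\int(f-\Lambda\psi)\mathcal K$. The second has $L^1$ norm at most $C(m+\|f\|^2+1)$, because $|\{\theta>2\}|\le C$. Also $\frac12\int u_xF^2=-\int uFF_x\le C\|f\|$. Therefore
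\[
\mathcal H'+\int f\mathcal K\le\Lambda\int\psi\mathcal K+Cl_0(m+\|f\|^2+1)+C\|f\|.
\]
By \eqref{psismall}, $\Lambda\psi\le C/\varepsilon$. Thus $\Lambda\psi\le f/2$ where $f\ge2C/\varepsilon$, while $\mathcal K\le C_\varepsilon f$ elsewhere. This gives $\Lambda\int\psi\mathcal K\le\frac12\int f\mathcal K+C_\varepsilon$. For small $l_0$ we conclude that
\[
\mathcal H'+\tfrac14\|f\|^2\le Cl_0m+C_\varepsilon.
\]
Integrate in time and insert the result in \eqref{heat}. The term containing $m$ is absorbed if $l_0$ is small enough, independently of $\varepsilon$.
\end{proof}

\begin{lemma}\label{l:gron}
Let $T<T_*$. Suppose that $\Gamma\ge V$ is absolutely continuous in time, is bounded at time $T$, and satisfies
\[
\Gamma_t\le a(t)\Gamma+C\theta,\qquad\int_s^ta\le C-c(t-s)\qquad(T\le s<t<T_*).
\]
Then $\Gamma$ is bounded on $\R\times[T,T_*)$.
\end{lemma}

\begin{proof}
Integration and \eqref{thetaD} give $\|\Gamma(t)\|_\infty\le C+C\int_T^tD\|\Gamma\|_\infty$, where $C$ also depends on $L$ and $\|\Gamma(T)\|_\infty$. Apply Gronwall's inequality and \eqref{ent}.
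\end{proof}

\subsection{Positive magnetic diffusivity}

\begin{proposition}\label{p:res}
If $\nu>0$ and $\lambda\ge0$, then $v\le C$ on $\R\times[0,T_*)$.
\end{proposition}

\begin{proof}
By \eqref{Binf}, Lemma~\ref{l:good} and \eqref{close}, we can fix $L$ and $\delta$ so that
\begin{equation}\label{drift}
\tfrac12|b|^2-\Pi\le-\tfrac12\qquad\text{for }t\notin\cB.
\end{equation}
For $\varepsilon\le1$, let $\mathcal L(t)=\int_x^{x+\varepsilon}V\dd y$. Outside $\cB$, \eqref{Veq} gives $\mathcal L'+\frac12\mathcal L\le C\varepsilon$. On $\cB$, \eqref{Veq} and Lemma~\ref{l:ent} give $\mathcal L'+\frac12\mathcal L\le C$. Hence, for $T\le t<T_*$,
\[
\int_x^{x+\varepsilon}v(y,t)\dd y\le C\varepsilon(1+\|v(T)\|_\infty)+C|\cB\cap(T,T_*)|.
\]
Choose $T<T_*$ so that the last term is at most $l_0/2$, and then choose $\varepsilon$ small. Then \eqref{UI} holds on $[T,T_*)$. For $T\le s<t<T_*$, Lemma~\ref{l:heat} and \eqref{Binf} yield
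\[
\int_{\cB\cap(s,t)}\|b\|_\infty^2\le C+C|\cB|^{1/2}\Bigl(\int_s^tm\Bigr)^{1/2}\le C\sqrt{1+t-s}.
\]
Together with \eqref{drift}, this shows that $a=\sup_x(\frac12|b|^2-\Pi)$ satisfies $\int_s^ta\le C-\frac14(t-s)$. Apply Lemma~\ref{l:gron} with $\Gamma=V$.
\end{proof}

\subsection{Zero magnetic diffusivity}

\begin{lemma}\label{l:tau}
If $\nu=0<\lambda$, then $\int_s^t\|\tau\|_\infty\le C(1+t-s)^{7/8}$ for $0\le s<t<T_*$.
\end{lemma}

\begin{proof}
From $v\tau=vB+\lambda w_x$ we get $(v\tau)_t=\lambda\tau_{xx}+w_x-u_x\bar b$. With $y=\int v|\tau|^2$,
\[
\frac12y'+\lambda\|\tau_x\|^2=I:=\int(w_x-u_x\bar b)\cdot\tau-\frac12\int u_x|\tau|^2.
\]
Since $y=\int vB\cdot\tau-\lambda\int w\cdot\tau_x$, \eqref{ent} gives $y\le C(1+\|\tau_x\|)$. Hence $\|\tau\|_\infty\le C(1+\|\tau_x\|)^{3/4}$ by \eqref{GN}. Integrating by parts in $I$, we obtain
\[
|I|\le C\|\tau_x\|(1+\|\tau\|_\infty)\le\tfrac\lambda2\|\tau_x\|^2+C.
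\]
Thus $y'+\lambda\|\tau_x\|^2\le C$. It follows that $y'+cy^2\le C$, so $y\le C$ and $\|\tau\|_\infty^2\le C\|\tau_x\|$.

For $t\notin\cB$ we can also estimate $I$ directly:
\[
|I|\le C\sqrt{my}\,(1+\|\tau\|_\infty)\le\tfrac\lambda2\|\tau_x\|^2+C\sqrt D.
\]
Because $D>\delta$ on $\cB$, the inequality $y'+\lambda\|\tau_x\|^2\le C\sqrt D$ holds at almost all times. Hence $\int_s^t\|\tau\|_\infty^4\le C\sqrt{1+t-s}$, and H\"older's inequality completes the proof.
\end{proof}

\begin{proposition}\label{p:nonres}
If $\nu=0<\lambda$, then $v+|b|\le C$ on $\R\times[0,T_*)$.
\end{proposition}

\begin{proof}
Let $h=vb$ and $\rho=(1+|\bar b|^2)^{1/2}$. Then
\begin{equation}\label{heq}
\lambda h_t=v(\tau+\bar b)-h.
\end{equation}
Consider $\Gamma=\max\{V,|h|/\rho\}$. Where $\Gamma=V$ we have $|b|\le\rho/\langle v\rangle$, so \eqref{Veq} gives, for almost every such time,
\[
\Gamma_t\le\Bigl(\frac{\rho^2}{2\langle v\rangle^2}-\Pi\Bigr)\Gamma+C\theta.
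\]
Where $\Gamma>V$ we have $v\le\langle v\rangle|h|/\rho$, so \eqref{heq} gives
\[
\Gamma_t\le\frac1\lambda\Bigl(\frac{\langle v\rangle(|\bar b|+|\tau|)}\rho-1\Bigr)\Gamma.
\]
Now $\frac12\rho^2-\bar\Pi=-\frac12$ and $|\bar b|<\rho$. By \eqref{close} we can fix $L$ and $\delta$ so that, in both cases,
\[
\Gamma_t\le\bigl(-c+C\mathbf 1_\cB+C\|\tau\|_\infty\bigr)\Gamma+C\theta.
\]
Lemmas~\ref{l:tau} and~\ref{l:gron} show that $\Gamma$ is bounded. Since $v\ge c$, both $v$ and $b$ are bounded.
\end{proof}

In either case $v\le C$. The function $f=(\theta-2)_+$ vanishes for $t\notin\cB$, and $\|f\|^2\le C\|f\|_\infty\le C(1+D)$ by \eqref{thetaD}. Hence \eqref{heat} gives
\begin{equation}\label{mL1}
\int_0^{T_*}m\le C.
\end{equation}

\section{Uniform estimates for derivatives}\label{s:high}

\subsection{Time derivatives}\label{s:time}

The constants in this subsection are uniform. At least one of the inequalities $\lambda\ge d/2$ and $\nu\ge d/2$ holds. Set
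\begin{gather*}
\mathcal A=\int(u_t^2+|w_t|^2+v|b_t|^2),\qquad Y=\int vq^2,\qquad X=1+\mathcal A+Y+m^2,\\
\cY=\int\frac{u_{xt}^2+\lambda|w_{xt}|^2+\nu|b_{xt}|^2}v.
\end{gather*}

\begin{proposition}\label{p:linear}
For $0<s<t<T_*$,
\begin{multline*}
\sup_{[s,t]}\bigl(X+\|b\|_\infty^4+\|g\|_\infty^2+\|\theta\|_\infty^2\bigr)+\int_s^t(\cY+\|\theta_t\|^2)\\
\le C\bigl(X(s)+\|b(s)\|_\infty^4\bigr)\exp\Bigl\{C\int_s^t(1+m)\Bigr\}.
\end{multline*}
\end{proposition}

\begin{proof}
Let $Z(t)=\|b(s)\|_\infty^4+\sup_{[s,t]}X$ and $K=\int_1^\theta z^\beta\dd z$.

\emph{Step 1: pointwise bounds.} We claim that
\begin{equation}\label{point}
\|(K,\theta^{\beta+1},\sigma,\tau,g)\|_\infty^2+\|b\|_\infty^4\le CZ.
\end{equation}
Since $K_x=vq$, \eqref{cell} gives $\|K\|_\infty\le C\sqrt{1+Y}$, which also bounds $\theta^{\beta+1}$. Over a unit interval, the integrals of $v\sigma=u_x-\theta-\frac12v|b|^2$ and $v\tau=vB+\lambda w_x$ are bounded by $C(1+\sqrt m)$. The oscillations of $\sigma$ and $\tau$ there are at most $\|u_t\|$ and $\|w_t\|$. This bounds $\sigma$ and $\tau$.

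If $\nu\ge d/2$, the bound for $b$ follows from \eqref{Binf}. If $\lambda\ge d/2$, write
\begin{equation}\label{beq}
b_t-\frac\nu v\Bigl(\frac{b_x}v\Bigr)_x=\frac{\tau-B}\lambda-gb.
\end{equation}
Fix $t$ and put $M=A_0Z(t)^{1/4}$ with $A_0$ large. At times in $[s,t]$, wherever $|b|>M$, we have
\[
g\ge\sigma+\tfrac12|b|^2\ge\tfrac14|b|^2,\qquad |\tau+\bar b|/\lambda\le\tfrac14|b|^3.
\]
At such points the scalar product of $b$ with the right-hand side of \eqref{beq} is nonpositive. Testing \eqref{beq} with $v(|b|^2-M^2)_+b$ gives
\[
\ddt\int v(|b|^2-M^2)_+^2\le\|g\|_\infty\int v(|b|^2-M^2)_+^2.
\]
Hence $|b|\le M$ on $[s,t]$. Finally $g=\sigma+P+\frac12|b|^2$, and \eqref{point} follows.

\emph{Step 2: the velocities and the magnetic field.} Differentiate \eqref{mom}--\eqref{ind} in time and test with $u_t,w_t,b_t$. Since $(vb)_{tt}=vb_{tt}+2u_xb_t+u_{xt}b$, the two terms containing $u_{xt}\,b\cdot b_t$ cancel, and we obtain
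\begin{equation}\label{Aid}
\frac12\mathcal A'+\cY=\int P_tu_{xt}+\int g\,(gu_{xt}+\lambda r\cdot w_{xt}+\nu j\cdot b_{xt})-\frac32\int u_x|b_t|^2.
\end{equation}
Here $P_t=(\theta_t-\theta g)/v$. By \eqref{point}, the first two integrals on the right are bounded by $C(\|\theta_t\|+\sqrt{mZ})\sqrt\cY$.

If $\nu\ge d/2$, then \eqref{GN} gives
\[
\int|u_x||b_t|^2\le\sqrt{mZ}\,\|b_t\|_\infty\le mZ+C\sqrt{Z\cY}.
\]
If $\lambda\ge d/2$, the identity $\int v|b_t|^2=\int(w_x-u_xb)\cdot b_t-\nu\int j\cdot b_{xt}$ implies
\begin{equation}\label{bt}
\int v|b_t|^2\le Cm(1+\|b\|_\infty^2)+2\sqrt{m\cY}.
\end{equation}
Multiplying by $\|g\|_\infty$, we get $\int|u_x||b_t|^2\le CmZ+C\sqrt{mZ\cY}$. In both cases,
\begin{equation}\label{Aest}
\mathcal A'+\cY\le C\|\theta_t\|^2+C(1+m)Z.
\end{equation}

\emph{Step 3: the temperature.} Testing the temperature equation with $K_t=\theta^\beta\theta_t$ gives
\begin{equation}\label{Yid}
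\frac12Y'+\int\theta^\beta\theta_t^2=-\frac12\int u_xq^2-\int\theta^{\beta+1}\theta_tg+\int K_tQ.
\end{equation}
From $q_x=\theta_t+\theta g-Q$ and $\|q\|_\infty^2\le2\int|qq_x|$, we find
\[
\|q\|_\infty^2\le C\sqrt Z\bigl(\|\theta_t\|+\sqrt{mZ}\bigr)+Cm^2\le C\sqrt Z\,\|\theta_t\|+C(1+m)Z.
\]
The first integral on the right of \eqref{Yid} is at most $\sqrt{mY}\|q\|_\infty\le mZ+\|q\|_\infty^2$. The second is at most $C\sqrt{mZ}\|\theta_t\|$. We write the third as $\ddt\int KQ-\int KQ_t$. Since $Q_t=2(gu_{xt}+\lambda r\cdot w_{xt}+\nu j\cdot b_{xt})-gQ$,
\begin{equation}\label{Qt}
|m'|\le\|Q_t\|_1\le2\sqrt{m\cY}+\|g\|_\infty m.
\end{equation}
Consequently $|\int KQ_t|+|(m^2)'|\le C\sqrt{mZ\cY}+CmZ$.

Because $|\int KQ|\le Cm\sqrt{1+Y}$, the function $\mathcal J=\frac12Y-\int KQ+A_1(1+m^2)$ is comparable to $1+Y+m^2$ when $A_1$ is large. The estimates above give, for every $\varepsilon>0$,
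\[
\mathcal J'+c\|\theta_t\|^2\le\varepsilon\cY+C_\varepsilon(1+m)Z,
\]
with $c$ independent of $\varepsilon$. Multiply this by a large constant $A_2$, add \eqref{Aest}, and then take $\varepsilon$ small:
\[
(\mathcal A+A_2\mathcal J)'+\tfrac12\cY+\|\theta_t\|^2\le C(1+m)Z.
\]
Since $\mathcal A+A_2\mathcal J$ is comparable to $X$, Gronwall's inequality and \eqref{point} finish the proof.
\end{proof}

With $\ell=\log v$, the definition of $\sigma$ gives
\begin{equation}\label{ell}
\ell_{xt}=g_x=u_t+\frac{\theta_x}v-P\ell_x+b\cdot b_x.
\end{equation}

\begin{proposition}\label{p:finite}
We have $T_*=\infty$. For every $T\ge1$, the norms in \eqref{class} and $\sup_{[1,T]}X$ are bounded by a constant $C_T$ that is uniform apart from its dependence on $T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:local}, there is $s_0\in(0,T_0)$ with $X(s_0)\le C$. From \eqref{Veq} with $L=1$ and Lemma~\ref{l:ent},
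\[
\int_x^{x+\varepsilon}v(y,t)\dd y\le C\varepsilon\|v(s)\|_\infty+C(t-s),\qquad s<t,\quad\varepsilon\le1.
\]
Hence there is a uniform $t_*>0$ such that \eqref{UI} holds on $[s,s+t_*]\cap[0,T_*)$, with $\varepsilon$ determined by $\|v(s)\|_\infty$. Lemma~\ref{l:heat}, Proposition~\ref{p:linear} and $v_t=vg$ then bound $X+\|(v,b,g,\theta)\|_\infty$ on this interval in terms of its value at time $s$. Finitely many such steps bound it by $C_T$ on $[s_0,T]\cap[0,T_*)$. In particular, $u_x,\theta_x,\tau_x,\zeta_x$ are bounded in $L^2$ there.

Suppose that $\lambda\ge d/2$. Then $\|w_x\|\le C_T$, and $\lambda r_x=\tau_x-b_x$ gives $\|r_x\|\le C_T(1+\|j\|)$. Testing $b_{xt}=(r-gb+\nu j_x/v)_x$ with $j$, we get
\[
\frac12\ddt\int v|j|^2\le\int j\cdot\bigl(r_x-(gb)_x\bigr)-\frac12\int vg|j|^2\le C_T(1+\|j\|^2+\|\ell_x\|^2).
\]
With \eqref{ell} and Gronwall's inequality, this bounds $\|b_x\|$ and $\|v_x\|$.

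Suppose that $\nu\ge d/2$. Then $\|b_x\|\le C_T$, so $\|v_x\|\le C_T$ by \eqref{ell}. From $\nu j_x=\zeta_x-w_x$ we have $\|j\|_{H^1}\le C_T(1+\|r\|)$. Testing $w_{xt}=(vj+\lambda r_x)_x$ with $r$ gives
\[
\frac12\ddt\int v|r|^2\le\int r\cdot(vj)_x-\frac12\int vg|r|^2\le C_T(1+\|r\|^2).
\]
In both cases $\|U\|_{H^1}\le C_T$. Proposition~\ref{p:low} and repeated use of Lemma~\ref{l:local} complete the proof.
\end{proof}

The next proposition removes the dependence on $T$. We state it conditionally because it will be used twice.

\begin{proposition}\label{p:absorb}
Let $1\le T<T'\le\infty$ and $\int_T^{T'}m\le M$. Suppose that every unit interval in $[T,T')$ contains a set of measure at least $\frac12$ on which
\begin{equation}\label{goodM}
\|(v,\theta,b)\|_\infty+D\le M.
\end{equation}
Then there is $T_1>T$, depending only on $T$ and uniform constants, such that
\begin{equation}\label{absorb}
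X(t)+\|(b,g,\theta)(t)\|_\infty+\int_{t-1}^t(\cY+\|\theta_t\|^2)\le C_M,\qquad T_1\le t<T'.
\end{equation}
\end{proposition}

\begin{proof}
At a time satisfying \eqref{goodM}, the quantities $m$, $Y$ and $\|(\widetilde\sigma,\tau,\zeta)\|$ are at most $C_M$. We have $\|u_t\|^2=-\int\widetilde\sigma u_{xt}$. If $\lambda\ge d/2$, we use $\|w_t\|^2=-\int\tau\cdot w_{xt}$ and \eqref{bt}. If $\nu\ge d/2$, we use
\[
\|w_t\|^2=\int w_t\cdot b_x-\lambda\int r\cdot w_{xt},\qquad
\int v|b_t|^2=-\int\zeta\cdot b_{xt}-\int u_xb\cdot b_t.
\]
In both cases $X\le C_M(1+\cY)^{1/2}$.

Let $s_0=T$. For $k\ge1$ with $T+k+1<T'$, choose $s_k\in[T+k,T+k+1]$ satisfying \eqref{goodM} and $\cY(s_k)\le2\int_{T+k}^{T+k+1}\cY$. Put $x_k=X(s_k)+\|b(s_k)\|_\infty^4$. Proposition~\ref{p:linear}, applied on $[s_{k-1},T+k+1]$, gives
\[
x_k\le C_Mx_{k-1}^{1/2},\qquad\text{hence}\qquad x_k\le C_M^2x_0^{2^{-k}}.
\]
Since $x_0\le C_T$, we have $x_k\le2C_M^2$ for $k\ge k_0(T)$. For $T+k_0+3\le t<T'$, apply Proposition~\ref{p:linear} starting from some $s_k\in[t-3,t-1]$.
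\end{proof}

\subsection{Integrability in time and spatial derivatives}

We now fix $\lambda$ and $\nu$. Choose $T\ge1$ with $|\cB\cap(T,\infty)|\le\frac12$. By Propositions~\ref{p:res} and~\ref{p:nonres}, \eqref{Binf} and \eqref{mL1}, Proposition~\ref{p:absorb} applies with $T'=\infty$. Thus \eqref{absorb} holds for all $t\ge T_1$, and \eqref{main1} is proved. In this subsection we abbreviate $L^2(\R\times(T_1,\infty))$ to $L^2_{x,t}$.

\begin{lemma}\label{l:Ut}
We have $U_t,\theta_x\in L^2_{x,t}$, and $m(t)+Y(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{absorb}, the functions $\tau$ and $\zeta$ are bounded in $H^1$. The function $w$ is bounded. This follows from $\|w_x\|^2\le Cm$ if $\lambda>0$, and from $\nu w_t=v(\zeta-w)$ if $\lambda=0$. Hence $\lambda r=\tau-B$ and $\nu j=\zeta-w$ are bounded, and $\|Q\|^2\le Cm$.

Since $Y\le CD$, the function $Y$ is integrable. The right-hand side of \eqref{Yid} is bounded by $CY+C\sqrt m\|\theta_t\|$. With \eqref{mL1}, this shows that $\theta_t\in L^2_{x,t}$ and that $Y'$ is integrable, so $Y\to0$. By \eqref{Qt}, \eqref{absorb} and \eqref{mL1}, we have $m(t)\le\int_{t-1}^t(m+|m'|)\to0$.

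Testing \eqref{mom}--\eqref{ind} with the time derivatives gives
\begin{align*}
\|u_t\|^2&=\ddt\int\Bigl(\frac{vg^2}2-\widetilde\sigma u_x\Bigr)-\frac12\int vg^3-\int(P_t+b\cdot b_t)u_x,\\
\|w_t\|^2&=\int w_t\cdot b_x-\frac\lambda2\ddt\int v|r|^2-\frac\lambda2\int vg|r|^2,\\
\int v|b_t|^2&=\int b_t\cdot w_x-\int u_xb\cdot b_t-\frac\nu2\ddt\int v|j|^2-\frac\nu2\int vg|j|^2.
\end{align*}
The differentiated quantities are bounded, and the three terms cubic in $(g,r,j)$ are $O(m)$. In addition,
\begin{equation}\label{cross}
\int w_t\cdot b_x-\int b_t\cdot w_x=\ddt\int w\cdot b_x,\qquad
\Bigl|\int w\cdot b_x\Bigr|=\Bigl|\int w_x\cdot B\Bigr|\le C\sqrt m.
\end{equation}
If $\lambda>0$, then $w_x\in L^2_{x,t}$, and the third identity gives $b_t\in L^2_{x,t}$. The second identity and \eqref{cross} then give $w_t\in L^2_{x,t}$. If $\lambda=0$, then $w_t=b_x\in L^2_{x,t}$, and the third identity and \eqref{cross} give $b_t\in L^2_{x,t}$. In both cases the first identity gives $u_t\in L^2_{x,t}$.
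\end{proof}

\begin{proposition}\label{p:grad}
The estimate \eqref{main2} holds, and $\|U_x(t)\|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
If $y\ge0$ and $y'+cy$ is bounded above by an integrable function, then $y$ is bounded, is integrable, and tends to zero. We apply this to the components of $U_x$ that are not controlled by $m+Y$.

Let $\nu>0$. In \eqref{ell} we have $P\ge c$ and $u_t+\theta_x/v+b\cdot b_x\in L^2_{x,t}$, so we can take $y=\|\ell_x\|^2$. If $\lambda=0$, then
\[
\nu w_{xt}+vw_x=v\zeta_x+\nu v_xj\in L^2_{x,t},
\]
because $\nu j$ is bounded. So we can also take $y=\|w_x\|^2$.

Let $\nu=0$. The functions $\widetilde\sigma,\tau,\theta-1$ are bounded in $H^1$, and their $x$-derivatives lie in $L^2_{x,t}$. By \eqref{absorb}, their time derivatives are bounded in $L^2(\R\times(t-1,t))$. By \eqref{GN}, their $L^\infty$ norms are uniformly continuous in $t$ and belong to $L^4(T_1,\infty)$. Hence these norms tend to zero. Put
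\[
W=\frac1v+\frac12|b|^2-\bar\Pi,\qquad\mathcal E=\Phi(v)+\frac12v|B|^2,
\]
so that
\begin{equation}\label{gW}
g=W+\widetilde\sigma+\frac{\theta-1}v.
\end{equation}
As a function of $(v,h)$, $\mathcal E$ has gradient $(-W,B)$. On the bounded range of the solution, $\mathcal E\le C(W^2+|B|^2)$. By \eqref{heq} and \eqref{gW},
\[
\mathcal E_t=-vW^2-\frac v\lambda|B|^2+o(1)\le-c\mathcal E+o(1),
\]
uniformly in $x$ as $t\to\infty$. Therefore $v\to1$, $B\to0$, $P\to1$ and $g\to0$ uniformly.

From \eqref{ell} and $b_{xt}=(w_t-b_x)/\lambda-gb_x-bg_x$, we have
\[
\tfrac12(\ell_x^2+|b_x|^2)_t=(\ell_x-b\cdot b_x)g_x+\lambda^{-1}b_x\cdot(w_t-b_x)-g|b_x|^2,
\]
where $g_x=-(\ell_x-b\cdot b_x)+u_t+\theta_x/v+(1-P)\ell_x$. Since $b$ is bounded, the form $(\ell_x-b\cdot b_x)^2+|b_x|^2/\lambda$ is coercive. For large $t$, the function $y=\|(\ell_x,b_x)\|^2$ thus satisfies $y'+cy\le C\|(u_t,w_t,\theta_x)\|^2$.

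In all cases $\|U_x\|^2$ is bounded, is integrable, and tends to zero. Finally, the functions
\[
g_x,\qquad\lambda r_x=w_t-b_x,\qquad\nu j_x=\zeta_x-w_x,\qquad q_x=\theta_t+\theta g-Q
\]
belong to $L^2_{x,t}$. Multiplication by $v$ or by $v\theta^{-\beta}$ is bounded on $H^1$, uniformly in time. This gives the second derivatives in \eqref{main2}. Proposition~\ref{p:finite} covers the initial time interval.
\end{proof}

\section{Large-time behavior and proofs of the main theorems}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Locally in time, $n\in L^2(H^1)$ and $n_t\in L^2(H^{-1})$. Hence $n\in C([0,\infty);L^2)$, and the chain rules below follow by mollification in $x$. Put
\[
n_i=\mathsf P_in,\qquad\Xi=\sum_{i<k}|n_i||n_k|,\qquad\omega=|n_x|+|S|+|n|^3.
\]
Since $\|n\|_6^6\le4\|n\|^4\|n_x\|^2$, we have $\omega\in L^2(\R\times(0,\infty))$. Taylor's formula gives
\[
\partial_tn_i+c_i\partial_xn_i+\mathcal Q_i(n_i)_x=\partial_xS_i-\sum_{k\ne i}\mathsf P_iD^2\mathcal F(0)(n_k,\partial_xn_k),
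\]
where $S_i$ collects $\mathsf P_iS$, the cubic remainder, and the mixed quadratic terms. Thus $|S_i|\le C(\omega+\Xi)$.

Let $G$ be given by (E), and let $\Psi$ satisfy $D\Psi=DG\,D\mathcal Q_i$ and $\Psi(0)=0$. Because $\mathcal Q_i$ is quadratic, the functions
\[
G_\varepsilon(n)=\varepsilon^2G(n/\varepsilon),\qquad\Psi_\varepsilon(n)=\varepsilon^3\Psi(n/\varepsilon)
\]
satisfy the same relation. Uniformly in $\varepsilon>0$,
\[
|D^2G_\varepsilon|\le C,\quad|DG_\varepsilon(n)|\le C|n|,\quad|G_\varepsilon(n)|\le C|n|^2,\quad|\Psi_\varepsilon(n)|\le C|n|^3.
\]
Letting $\varepsilon\to\infty$, we may include the positive definite quadratic entropy $G_\infty(n)=\frac12D^2G(0)(n,n)$. For $0<\varepsilon\le\infty$, multiplication by $DG_\varepsilon(n_i)$ gives
\begin{equation}\label{Geq}
G_\varepsilon(n_i)_t+\bigl(c_iG_\varepsilon(n_i)+\phi_i\bigr)_x=R_i,
\end{equation}
where
\begin{align*}
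\phi_i&=\Psi_\varepsilon(n_i)-DG_\varepsilon(n_i)S_i,\\
R_i&=-D^2G_\varepsilon(n_i)(\partial_xn_i,S_i)-DG_\varepsilon(n_i)\sum_{k\ne i}\mathsf P_iD^2\mathcal F(0)(n_k,\partial_xn_k).
\end{align*}
Since $n$ is bounded, we have, with $C$ independent of $\varepsilon$,
\begin{equation}\label{Rbd}
|\phi_i|\le C|n_i|(|n|^2+|S|),\qquad|R_i|\le C\omega(\omega+\Xi).
\end{equation}

\emph{Step 1: interaction of different families.} Take $\varepsilon=\infty$, and write $e_i$ for the quadratic entropy of the $i$th family evaluated at $n_i$. For $i<k$, the function
\[
I_{ik}(t)=\iint_{x<y}e_k(x,t)\,e_i(y,t)\dd x\dd y
\]
is bounded. By \eqref{Geq},
\[
I_{ik}'+(c_k-c_i)\int e_ie_k\le\int(\phi_ie_k-\phi_ke_i)+C(\|R_i\|_1+\|R_k\|_1).
\]
By \eqref{Rbd}, $|\phi_i|e_k+|\phi_k|e_i\le C\Xi\omega$. Summing over $i<k$ and using Young's inequality, we obtain
\[
\sum_{i<k}I_{ik}'+c\|\Xi\|^2\le C\|\omega\|^2.
\]
Hence $\Xi\in L^2(\R\times(0,\infty))$. By \eqref{Geq} and \eqref{Rbd}, there is a single function $H\in L^1(0,\infty)$ such that
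\begin{equation}\label{almost}
\Bigl|\ddt\int G_\varepsilon(n_i)\Bigr|\le H(t)\qquad\text{for all }0<\varepsilon\le\infty.
\end{equation}

\emph{Step 2: the limit of the energy.} By \eqref{almost}, $\int e_i$ has a limit $e_i^*\ge0$ as $t\to\infty$. Choose $t_l\to\infty$ with $\|n_x(t_l)\|\to0$. Then $\|n(t_l)\|_\infty\to0$. For fixed $\varepsilon$ we have $G_\varepsilon(n)=G_\infty(n)+o(|n|^2)$ as $n\to0$, so $\int G_\varepsilon(n_i(t_l))\to e_i^*$. Thus, for all $s$ and $\varepsilon$,
\[
e_i^*\le\int G_\varepsilon(n_i(s))+\int_s^\infty H.
\]
Since $G$ grows subquadratically, $G_\varepsilon\to0$ pointwise as $\varepsilon\to0$. By dominated convergence, the first term on the right tends to zero. Letting next $s\to\infty$, we conclude that $e_i^*=0$ for every $i$.
\end{proof}

To apply the theorem, we use the conserved variables
\begin{equation}\label{cons}
(v,u,w,h,E),\qquad h=vb,\qquad E=c_v\theta+\tfrac12(u^2+|w|^2+v|b|^2),
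\end{equation}
and let $n$ be their deviation from the far-field values. The flux is
\begin{equation}\label{flux}
\mathcal F=\Bigl(-u,\ P+\tfrac12|b|^2,\ -b,\ -w,\ u\bigl(P+\tfrac12|b|^2\bigr)-w\cdot b\Bigr).
\end{equation}

\begin{lemma}\label{l:E}
The flux \eqref{flux} satisfies \textup{(E)} for all $R,c_v>0$ and all $\bar b\in\R^2$.
\end{lemma}

\begin{proof}
Let $\gamma=1+R/c_v>1$. The matrix $D\mathcal F(0)$ is symmetrized by the Hessian of the relative entropy, so it is diagonalizable over $\R$. Its eigenvalues are $0$, $\pm1$, and the four roots of
\[
(c^2-1)(c^2-\gamma R)=|\bar b|^2c^2.
\]
If $\bar b\ne0$, one root $c^2$ lies in $(0,1)$ and the other in $(1,\infty)$. All seven eigenvalues are then simple.

If $\bar b=0$ and $\gamma R\ne1$, the only multiple eigenvalues are $\pm1$, and their eigenvectors have only $(w,h)$ components. The symmetry $(w,h)\mapsto(-w,-h)$ shows that the quadratic maps $\mathcal Q_i$ on these eigenspaces are odd. Hence they vanish.

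It remains to treat $\bar b=0$ and $\gamma R=1$, where $\pm1$ are triple eigenvalues. By reflection in $x$, it suffices to consider $+1$. The eigenspace consists of the vectors
\[
n=(-a,\,a,\,z,\,-z,\,Ra),\qquad a\in\R,\quad z\in\R^2.
\]
The projection is given by $a=\frac12(u+\pi)$ and $z=\frac12(w-h)$, where $\pi=(\gamma-1)(E-c_v)-R(v-1)$ is the linearized pressure. On the eigenspace, the quadratic parts of the five components of \eqref{flux} are
\[
0,\qquad a^2-(\gamma-1)\bigl(\tfrac12a^2+|z|^2\bigr)+\tfrac12|z|^2,\qquad az,\qquad0,\qquad a^2+|z|^2.
\]
Projecting, we find
\[
2\mathcal Q(a,z)=\Bigl(\frac{\gamma+1}2a^2+\frac12|z|^2,\ az\Bigr).
\]
This is the model system studied by Myong--Roe \cite{MR}. Entropies for $2\times2$ systems with an umbilic point were constructed, for a different purpose, by Chen--Kan \cite{CK}.

Put $\xi=\frac12|z|^2$. A function $G(a,\xi)$ is an entropy for $2\mathcal Q$ with flux $\Psi(a,\xi)$ if $\Psi_a=(\gamma+1)aG_a+2\xi G_\xi$ and $\Psi_\xi=G_a+aG_\xi$. Such a flux exists when
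\[
\mathsf LG:=G_{aa}-G_\xi-2\xi G_{\xi\xi}-\gamma aG_{a\xi}=0.
\]
We take
\begin{equation}\label{Gumb}
\begin{gathered}
G=\int_0^\infty\Bigl(1-\cos(y^{\gamma/2}a)\,e^{-y|z|^2/2}\Bigr)\varphi(y)\dd y,\\
\varphi(y)=y^{-3/2}\exp\Bigl\{-\frac{y^{\gamma-1}}{2(\gamma-1)}\Bigr\}.
\end{gathered}
\end{equation}
Since $\gamma>1$, the function $y^k\varphi$ is integrable for every $k\ge1$. The bracket in \eqref{Gumb} lies between $0$ and $\min\{2,\frac12(y^\gamma a^2+y|z|^2)\}$, and its Hessian in $(a,z)$ is bounded by $C(y^\gamma+y)$. Hence $G$ is smooth with bounded Hessian, and $G=o(a^2+|z|^2)$ at infinity by dominated convergence. Clearly $G(0)=0$, $DG(0)=0$ and $D^2G(0)>0$.

Finally, let $\mathsf e=\exp(\mathrm iy^{\gamma/2}a-y\xi)$. Direct differentiation gives
\[
\mathsf L\mathsf e=(y-y^\gamma)\mathsf e+2y^2\mathsf e_y,\qquad(2y^2\varphi)'=(y-y^\gamma)\varphi.
\]
Thus $\varphi\,\mathsf L\mathsf e=(2y^2\varphi\,\mathsf e)_y$. Since $y^2\varphi$ vanishes at $0$ and at $\infty$, we obtain $\mathsf LG=0$.
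\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Existence and uniqueness follow from Lemma~\ref{l:local} and Proposition~\ref{p:finite}. The bounds \eqref{main1} and \eqref{main2} and the decay of $\|U_x\|$ were proved in Section~\ref{s:high}. In the variables \eqref{cons}, the system reads $n_t+\mathcal F(n)_x=S_x$ with
\[
S=(0,\ g,\ \lambda r,\ \nu j,\ q+ug+\lambda w\cdot r+\nu b\cdot j).
\]
By \eqref{main1} and \eqref{main2}, the solution stays in a compact set of states. On this set $|n|$ is comparable to $|U|$, and $|n_x|+|S|\le C|U_x|$. Theorem~\ref{t:gen} and Lemma~\ref{l:E} give $\|U(t)\|\to0$, which proves \eqref{main3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Choose $d$ with $d<\lambda+\nu<1/d$. By Proposition~\ref{p:finite}, Lemma~\ref{l:stab} and \eqref{GN}, the convergence holds on every bounded time interval.

Let $\varepsilon>0$ be small. By \eqref{main3}, there is $T\ge1$ such that the limit solution satisfies $\|U^{\lambda,\nu}\|_\infty+\int\eta\le\varepsilon/2$ for $t\ge T$. Let $T_1$ be the time associated with $T$ in Proposition~\ref{p:absorb}. From now on all quantities refer to $U=U^{\lambda',\nu'}$, and all constants are uniform. If $(\lambda',\nu')$ is close enough to $(\lambda,\nu)$, then $\|U\|_\infty\le\varepsilon$ on $[T,T_1]$ and, by \eqref{ent},
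\begin{equation}\label{tail}
\int\eta(t)+\int_T^tD=\int\eta(T)\le\varepsilon,\qquad t\ge T.
\end{equation}

Let $[T,T')$ be the maximal interval on which $\|U\|_\infty<\frac12$. There $m\le2D$, so Proposition~\ref{p:absorb} applies with $M$ depending only on $\bar b$. For $T_1\le t<T'$, \eqref{Qt}, \eqref{absorb} and \eqref{tail} give $m(t)\le\int_{t-1}^t(m+|m'|)\le C\sqrt\varepsilon$. By \eqref{GN},
\[
\|(u,\theta-1,\widetilde\sigma,\tau,\zeta)(t)\|_\infty\le C\varepsilon^{1/8}.
\]
Put $N(t)=\sup_{[T_1,t]}\|U\|_\infty$ and $\kappa=N(t)^2+\varepsilon^{1/8}$. Rotate the transverse coordinates so that $\bar b=(b_*,0)$ with $b_*\ge0$. By \eqref{gW},
\[
\ell_t=g=-\ell+b_*B_1+O(\kappa).
\]
With all suprema taken over $\R\times[T_1,t]$, it follows that
\begin{equation}\label{supell}
\sup|\ell|\le b_*\sup|B_1|+C\kappa.
\end{equation}

If $\nu'\ge d/2$, then $\sup|B|\le C\kappa$ by \eqref{Binf}. The maximum principle for $w_t-\lambda'(w_x/v)_x=v(\zeta-w)/\nu'$ gives $\sup|w|\le C\kappa$.

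If $\lambda'\ge d/2$, then $\sup|w|\le C\kappa$ by \eqref{GN}. Equation \eqref{beq} becomes
\[
B_t-\frac{\nu'}v\Bigl(\frac{B_x}v\Bigr)_x+\frac B{\lambda'}+(b_*B_1-\ell)\bar b=O(\kappa).
\]
Since $1/\lambda'\ge d$, the maximum principle for each component gives
\[
\sup|B_2|\le C\kappa,\qquad\sup|B_1|\le\frac{b_*}{b_*^2+d}\sup|\ell|+C\kappa.
\]
As $b_*^2/(b_*^2+d)<1$, this and \eqref{supell} bound $\ell$ and $B$ by $C\kappa$.

In both cases $N\le C(N^2+\varepsilon^{1/8})$. The function $N$ is continuous and $N(T_1)\le\varepsilon$. For small $\varepsilon$ it follows that $N\le2C\varepsilon^{1/8}$ and $T'=\infty$. Together with \eqref{tail}, this shows that both solutions are $O(\varepsilon^{1/8})$ in $L^2\cap L^\infty$ for $t\ge T_1$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Local existence, uniqueness and regularity in time}\label{app}

\begin{lemma}\label{l:stab}
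Let $U,U'$ be strong solutions on $[0,T]$ with coefficients $(\lambda,\nu)$ and $(\lambda',\nu')$ satisfying \eqref{KS}, $\lambda\le2\lambda'$ and $\nu\le2\nu'$. Write $\hat f=f'-f$ for differences, and put
\[
\mathcal G=\|(\hat u_x,\hat\theta_x,\sqrt\lambda\,\hat w_x,\sqrt\nu\,\hat b_x)\|^2,\qquad\Delta=|\lambda'-\lambda|+|\nu'-\nu|.
\]
Then, for $0\le s<t\le T$,
\[
\|\hat U(t)\|^2+\int_s^t\mathcal G\le C\bigl(\|\hat U(s)\|^2+\Delta\bigr).
\]
The constant depends on $T,\lambda,\nu$, the norms \eqref{class}, and the lower bounds for the specific volumes and temperatures.
\end{lemma}

\begin{proof}
The function
\[
k=1+\|(u_x,\theta_x,\lambda w_x,\nu b_x)\|_\infty+\|(u'_x,\theta'_x,\lambda w'_x,\nu b'_x)\|_\infty
\]
belongs to $L^2(0,T)$. The differences of the fluxes are
\begin{align*}
\hat\sigma&=\hat u_x/v'+O(k|\hat U|),\qquad\hat q=(\theta')^\beta\hat\theta_x/v'+O(k|\hat U|),\\
\hat\tau&=\hat b+\lambda\hat w_x/v'+O(\lambda k|\hat U|)+(\lambda'-\lambda)r',\\
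\hat\zeta&=\hat w+\nu\hat b_x/v'+O(\nu k|\hat U|)+(\nu'-\nu)j'.
\end{align*}
The difference of the sources $Q-\theta g$ is bounded by
\[
Ck(|\hat u_x|+\lambda|\hat w_x|+\nu|\hat b_x|)+Ck^2|\hat U|+C\Delta|U'_x|^2.
\]
The induction equations give $v'\hat b_t+u'_x\hat b=\hat\zeta_x-b\hat u_x-b_t\hat v$. Test the five difference equations with $\hat v,\hat u,\hat w,\hat b,\hat\theta$. The terms $\int\hat b_x\cdot\hat w$ and $\int\hat w_x\cdot\hat b$ cancel. With $y=\int(\hat v^2+\hat u^2+|\hat w|^2+v'|\hat b|^2+\hat\theta^2)$, we obtain
\[
\frac{\mathrm dy}{\mathrm dt}+c\mathcal G\le Ck^2y+C\int|b_t||\hat v||\hat b|+C\Delta.
\]
If $\nu=0$, then $b_t=r-gb=O(k)$. If $\nu>0$, the integral is at most $\|b_t\|\|\hat v\|\|\hat b\|_\infty$, which contributes at most $\frac c2\mathcal G+C(1+\|b_t\|^2)y$. Gronwall's inequality applies in both cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
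Uniqueness follows from Lemma~\ref{l:stab}. For $\lambda,\nu>0$ and $\bar b=0$, \cite[Lemma~1.1]{LL} provides a local strong solution, which continues as long as $\|U\|_{H^1}$, $1/v$ and $1/\theta$ stay bounded. The Galerkin proof given there applies to any $\bar b$ with $B$ as the unknown, since the equations gain only the lower-order terms $\bar b\cdot B_x$ and $\bar bu_x/v$.

We next show that the existence time is uniform. As long as $v$ and $\theta$ stay in a fixed compact subset of $(0,\infty)$, the quantity
\[
N=1+\|U\|^2+\|(v_x,u_x,\theta_x,b_x)\|^2+\int v|r|^2
\]
is comparable to $1+\|U\|_{H^1}^2$. Equations \eqref{trans} and \eqref{ind} give
\begin{multline*}
\frac12\ddt\int(|b_x|^2+v|r|^2)+\lambda\|r_x\|^2+\nu\|j_x\|^2\\
=-\int b_x\cdot(gb)_x-\frac12\int vg|r|^2-\nu\int\ell_x\,j\cdot j_x.
\end{multline*}
We also test \eqref{mom} and \eqref{temp} with $-u_{xx}$ and $-\theta_{xx}$, and use $v_{xt}=u_{xx}$. Each product of first derivatives is estimated by $\|f_1f_2\|^2\le2\|f_1\|^2\|f_2\|\|\partial_xf_2\|$. Every occurrence of $r_x$ or $j_x$ carries a factor $\lambda$ or $\nu$, respectively. With $\mathcal D=\|(u_{xx},\theta_{xx},\sqrt\lambda r_x,\sqrt\nu j_x)\|^2$, Young's inequality therefore gives
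\[
N'+c\mathcal D\le CN^3,\qquad\|(U_t,\lambda w_{xx},\nu b_{xx})\|^2\le C(\mathcal D+N^3),
\]
uniformly for bounded $\lambda,\nu$. While $N$ is bounded, \eqref{GN} gives $\|U(t)-U_0\|_\infty\le Ct^{1/4}$. This yields the uniform time $T_0$ and the uniform bounds.

If $\lambda\nu=0$, we solve with the coefficients $(\lambda+1/k,\nu+1/k)$ and let $k\to\infty$. By the Aubin--Lions lemma, a subsequence converges locally uniformly, and $u_x,\theta_x,\lambda w_x,\nu b_x$ converge in $L^2_{\rm loc}$. The terms carrying the factor $1/k$ tend to zero in distributions. The limit is a solution with the same bounds. Its diffusive components lie in $L^2(H^2)\cap H^1(L^2)\subset C(H^1)$. The other components are also continuous in $H^1$, because their time derivatives lie in $L^2(H^1)$:
\begin{equation}\label{ode}
v_t=u_x,\qquad b_t=r-gb\quad\text{if }\nu=0,\qquad w_t=b_x\quad\text{if }\lambda=0.
\end{equation}

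To prove \eqref{reg}, apply Lemma~\ref{l:stab} to $U(\cdot,t)$ and $U(\cdot,t+\varepsilon)$. Average over the initial time in $(0,s)$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. Since $U_t\in L^2(\R\times(0,T))$, this gives $U_t\in L^\infty(s,T;L^2)$ and $u_{xt},\lambda w_{xt},\nu b_{xt}\in L^2(\R\times(s,T))$. Any remaining component is covered by \eqref{ode}.
\end{proof}

By \eqref{reg} and the equations, $u_{tt},w_{tt},b_{tt}\in L^2(s,T;H^{-1})$ and $Q_t\in L^2(s,T;L^1)$. Also $K\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$. The energy identities in Sections~\ref{s:v} and~\ref{s:high} therefore follow from the usual duality between $L^2(H^1)$ and $L^2(H^{-1})$, and $X$ is locally absolutely continuous for $t>0$. The differential equations used at fixed $x$ are valid because $u_x$, $\widetilde\sigma$ and $\lambda w_x$ belong to $L^2(0,T;H^1)$.

\end{document}
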